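\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Admissible $g$ tensors of Kramers doublets and the Nd ground
state in NdMnO$_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All $g$ tensors that a Kramers doublet can have within a multiplet
$J\geq 9/2$ are determined, without any assumption on the crystal
field. The necessary and sufficient condition is given by the largest
eigenvalue of a tridiagonal matrix of order $J+1/2$. The doublet
moments fitted to the magnetization of NdMnO$_3$ violate this
condition, so no doublet of the Nd$^{3+}$ ground multiplet can carry
them alone. The excess is explained by a Mn canting that follows the
Nd polarization. In a self-consistent molecular field treatment, the
published Schottky anomaly limits this canting from above. Of the
splitting $\Delta\approx21$~K, at least 13.5~K must then come from
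anisotropic coupling to the antiferromagnetic Mn order. A splitting
caused by the canted moment alone, as proposed earlier, gives only a
quarter of the fitted Nd specific heat at 20~K.
\end{abstract}

\maketitle

At low temperatures many properties of rare earth ($R$) manganites,
ferrites and chromites are governed by the two lowest levels of the
$R$ ion. A single doublet in the exchange field of the $3d$ spins
remains the working model for their spin reorientations and Schottky
anomalies.\cite{yam73,mos22,kli26} The splitting and the magnetic
moments of this doublet are commonly treated as free parameters.

For PrMnO$_3$ and NdMnO$_3$ such an analysis was carried out by
Hemberger {\em et al.}\cite{hem04} They identified a crystal field
(CF) split quasidoublet for Pr and an exchange split Kramers doublet
for Nd. For the latter, the specific heat gave $\Delta=21.6\pm1$~K.
The magnetization gave $\Delta=20.2\pm1$~K and the moments
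\begin{equation}
(\mu_a,\mu_b,\mu_c)=(1.8,\,1.2,\,1.9)\,\mu_{\rm B},
\label{data}
\end{equation}
each with an error of $0.1\,\mu_{\rm B}$. The contributions of the
ferromagnetic (FM) and antiferromagnetic (AFM) components of the Mn
order were not separated. Berggold {\em et al.}\cite{ber07} later
followed $\Delta$ up to 140~kOe in the thermal expansion of the same
crystal. They ascribed the whole zero field splitting to the FM
component, which then has to be enhanced from about $0.1$ to
$0.65\,\mu_{\rm B}$.

Can a Nd$^{3+}$ ion have the moments (\ref{data}) at all, and which
component of the Mn order splits its ground state? Questions of the
first kind are usually approached with a particular set of CF
parameters.\cite{nov13} The closest general results concern the
extrema of the mean $g$ value\cite{rub70} and its variation in axial
fields.\cite{car05} To our knowledge the full range of the three
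principal values has not been determined. In this work we obtain it
exactly for every half-integer $J\geq9/2$, which includes Nd$^{3+}$,
Dy$^{3+}$ and Er$^{3+}$. We then combine it with the specific heat to
bound the two Nd-Mn couplings. No new measurements are reported, and
all experimental input is taken from published fits.

Let $\psi,\psi'$ be a Kramers pair within a multiplet $J$, and let
$\tau_\alpha$ be the Pauli matrices. After proper rotations of the
axes and of the doublet basis, $J_\alpha$ acts in the doublet as
$\gamma_\alpha\tau_\alpha$ ($\alpha=1,2,3$),\cite{abr70} where
$\bm\gamma$ lies in the cone
\[
W=\{\bm\gamma:\ \gamma_1\geq\gamma_2\geq|\gamma_3|\}.
\]
The principal $g$ values are $2g_J|\gamma_\alpha|$, and $\gamma_3$
carries the sign of the determinant of the $g$ matrix. We put $d=J+1/2$ and
\[
j_k=(-1)^k(k+\tfrac12),\qquad w_k=(d^2-k^2)^{1/2}.
\]
For a probability distribution $p=(p_0,\dots,p_{d-1})$ we define
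\begin{align}
U(p)&=d\,p_0+2\sum_{k=2,4,\dots}w_k\sqrt{p_{k-1}p_k},\nonumber\\
V(p)&=2\sum_{k=1,3,\dots}w_k\sqrt{p_{k-1}p_k},\label{UVZ}\\
Z(p)&=\sum_k j_kp_k .\nonumber
\end{align}
For a real vector ${\bf s}$, let $s_\pm=(s_1\pm s_2)/2$ and let
$\Lambda({\bf s})$ be the largest eigenvalue of the symmetric
tridiagonal $d\times d$ matrix
\begin{align}
Q_{kk}&=s_3j_k+s_+d\,\delta_{k0},\nonumber\\
Q_{k-1,k}&=\begin{cases}s_+w_k,&k\text{ even},\\
s_-w_k,&k\text{ odd}.\end{cases}\label{Q}
\end{align}

Our central result is that {\em for $J\geq9/2$ and $\bm\gamma\in W$
the following statements are equivalent:}
\begin{enumerate}
\item[(i)] {\em $\bm\gamma$ belongs to some Kramers doublet of the
multiplet.}
\item[(ii)] {\em ${\bf s}\cdot\bm\gamma\leq\Lambda({\bf s})$ for all
${\bf s}\in W$.}
\item[(iii)] {\em There is a distribution $p$ with}
\begin{equation}
\gamma_1+\gamma_2=U,\quad\gamma_1-\gamma_2=V,\quad\gamma_3=Z.
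\label{par}
\end{equation}
\end{enumerate}
The admissible values thus fill a convex body, and no constraint
beyond (ii) holds for all doublets.\cite{note1}

To see that (iii) implies (i), take a real unit vector $u$ and the
states
\begin{equation}
\psi=\sum_ku_k|j_k\rangle,\qquad\psi'=\sum_ku_k|{-j_k}\rangle.
\label{psi}
\end{equation}
They form a Kramers pair because the $j_k$ differ by even integers.
In this pair $J_3$ is diagonal and $J_\pm$ are off-diagonal. The
element $\langle j_k|J_\pm|{-j_l}\rangle$ requires $j_k+j_l=\pm1$.
For $J_+$ this selects $k=l=0$, with element $d$, and the pairs
$\{k-1,k\}$ with even $k$, with element $w_k$. For $J_-$ it selects
the pairs with odd $k$. With $u_k=\sqrt{p_k}$ we obtain
$\langle\psi|J_+|\psi'\rangle=U$ and
$\langle\psi|J_-|\psi'\rangle=V$, which gives Eq.~(\ref{par}). We
denote this triple by $\bm\gamma(p)$.

To derive (ii) from (i), we couple $\bf J$ to an auxiliary spin $1/2$
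through
\[
{\cal H}({\bf s})=-\sum_\alpha s_\alpha J_\alpha\otimes\tau_\alpha .
\]
For any doublet the state
$\Psi=(\psi\otimes{\downarrow}-\psi'\otimes{\uparrow})/\sqrt2$ has
$\langle{\cal H}\rangle={\bf s}\cdot\bm\gamma$. It therefore suffices
to show that $\Lambda$ is the highest level of $\cal H$ for
${\bf s}\in W$. Let ${\bf K}={\bf J}+\bm\tau/2$. Suppose first that
two components of $\bf s$ equal $s_\perp$ and the third is $s_\|$.
The projection $k$ of $\bf K$ on the symmetry axis is then conserved,
and the levels are
\begin{equation}
\begin{cases}
\frac12s_\|\pm(s_\|^2k^2+s_\perp^2w_k^2)^{1/2},&|k|<d,\\
-s_\|J,&|k|=d.
\end{cases}
\label{axial}
\end{equation}

For general $\bf s$, $\cal H$ commutes with the rotations
$P_\alpha=\exp(i\pi K_\alpha)$. Since $\bf K$ is an integer spin,
these commute with each other and have eigenvalues $\pm1$ with
product $+1$. An eigenspace of $P_3$ contains one product state for
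each value of $J_3$. In this basis $\cal H$ is tridiagonal, and its
off-diagonal elements are nonzero multiples of $s_1\pm s_2$. Its
spectrum in that space is therefore simple if $|s_1|\neq|s_2|$. The
corresponding statements hold for $P_1$ and $P_2$. Two sign triples
with product $+1$ agree in at least one place, so any two joint
eigenvectors lie in a common eigenspace of some $P_\alpha$. Hence the
whole spectrum of $\cal H$ is simple in the interior of $W$, and the
highest level has the same symmetry throughout this connected region.

The states $\Psi$ built from Eq.~(\ref{psi}) span one of the four
symmetry sectors: they have even $K_3$ and are odd under reversal of
both projections. By the matrix elements found above, $\cal H$
reduces to $Q$ in this sector. At ${\bf s}=(1,1,0)$,
Eq.~(\ref{axial}) gives a simple highest level $d$, which belongs to
$u_k=\delta_{k0}$. By continuity this sector contains the highest
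level on all of $W$, which proves (ii).

In particular, the directions $(1,0,0)$, $(1,1,0)$ and $(1,1,\pm1)$
yield
\begin{gather}
\gamma_1\leq J,\qquad\gamma_1+\gamma_2\leq J+\tfrac12,\label{pair}\\
\gamma_1+\gamma_2\pm\gamma_3\leq J+\tfrac12\pm\tfrac12.\label{trace}
\end{gather}
The first inequality is elementary. Equation~(\ref{trace}) expresses
the extrema of the mean $g$ value and is not claimed as
new.\cite{rub70}

It remains to derive (iii) from (ii). Equation~(\ref{trace}) confines
$z=\gamma_3$ to $-J/3\leq z\leq(J+1)/3$. For each such $z$ we first
construct two distributions with $Z=z$. Let $q\geq4$ be the largest
even index below $d$. Let $r_k^\pm$ have the weights $(1\mp k/d)/2$
and $(1\pm k/d)/2$ on the indices $k-1$ and $k$. We also admit
$r_d^-$, which is concentrated on $d-1$.

The distributions $r_q^\pm$ have $Z=\frac12\pm q^2/d$ and
$U=d-q^2/d$. Since $q^2/d\geq(d+1)/3\geq|z-\frac12|$, one of them can
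be mixed with the index 0 to give a distribution $p^U$ with
\begin{equation}
Z=z,\qquad U=d-|z-\tfrac12|,\qquad V=0 .
\label{pU}
\end{equation}
For odd $k$, $r_k^-$ has $Z=-\frac12+k^2/d$ and $V=J-Z$. For $z\geq0$
let $p^V$ be the mixture of $r_1^-$ and $r_{q+1}^-$ with $Z=z$. For
$z<0$ we start from the mixture with $Z=0$ and admix the odd index
$l$ with weight $|z/j_l|$. Here $l=d-4$ for odd $d$ and $l=d-1$ for
even $d$, so that $j_l\leq-J/3$. As $U$ and $V$ are concave in $p$,
\begin{equation}
V(p^V)\geq\begin{cases}J-z,&z\geq0,\\ J+3z,&z<0.\end{cases}
\label{pV}
\end{equation}

Next we extend (ii) to all $\bf s$. For this we need, for every
${\bf t}\in W$, a distribution $p$ with
${\bf t}\cdot\bm\gamma(p)=\Lambda({\bf t})$ such that $\bm\gamma(p)$
lies in each boundary plane of $W$ that contains $\bf t$. A
maximizing $p$ always exists, since the off-diagonal elements of $Q$
are nonnegative. On the boundary of $W$ there are four cases.
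\begin{itemize}
\item For ${\bf t}=0$, mix the indices 1 and $q$ so that $Z=0$. Then
$\bm\gamma(p)=0$.
\item For $t_1=t_2>|t_3|$, Eq.~(\ref{axial}) shows that $p_0=1$ is a
maximizer. It has $V=0$.
\item For ${\bf t}\propto(1,1,\pm1)$, take $p^U$ at the upper or
lower end of the range of $z$, respectively.
\item For $t_1>t_2=t_3$, the highest level has $K_1=\pm(d-1)$. The
operator $J_2\tau_2-J_3\tau_3$ changes $K_1$ by $\pm2$, so its average
vanishes and $\gamma_2(p)=\gamma_3(p)$. For $t_1>t_2=-t_3$, first
rotate the auxiliary spin by $\pi$ about axis 2. Then $s_\|=-t_1$,
the highest level has $K_1=\pm d$, and likewise
$\gamma_2(p)=-\gamma_3(p)$.
\end{itemize}

Now let $\bf s$ be arbitrary and let $\bf t$ be the nearest point of
$W$. Then ${\bf s}-{\bf t}$ is a nonnegative combination of the
outward normals of the boundary planes containing $\bf t$. For
$\bm\gamma\in W$ obeying (ii) it follows that
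\[
{\bf s}\cdot\bm\gamma\leq{\bf t}\cdot\bm\gamma\leq
{\bf t}\cdot\bm\gamma(p)={\bf s}\cdot\bm\gamma(p)\leq\Lambda({\bf s}).
\]
The triples $(U',V',Z(p))$ with $U'\leq U(p)$ and $V'\leq V(p)$ form
a closed convex set. Its support function in the direction
$(s_+,s_-,s_3)$ is $\Lambda$ for $s_\pm\geq0$ and is infinite
otherwise. Write $U^*=\gamma_1+\gamma_2$ and $V^*=\gamma_1-\gamma_2$.
By the separation theorem there is a distribution $p^*$ with
\[
Z(p^*)=z,\qquad U(p^*)\geq U^*,\qquad V(p^*)\geq V^* .
\]

Finally we turn these inequalities into equalities. The points of $W$
obeying (ii) form a convex set with interior points, and the values
$\bm\gamma(p)$ form a closed set. We may therefore assume
$0<V^*<U^*$. Equations~(\ref{pair})--(\ref{pV}) and
$\gamma_2\geq|z|$ give $U(p^U)\geq U^*$ and $V(p^V)\geq V^*$.

Denote by $[i,k]$ the distribution with $Z=z$ supported on the
indices $i$ and $k$. Put $p^0=[1,q]$ for $z\geq-3/2$ and $p^0=[1,l]$
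otherwise. In the convex set $\{p:Z(p)=z\}$ consider the closed
polygon
\[
p^0\to[q-1,q]\to p^U\to p^*\to p^V\to p^0 ,
\]
where for $z<-3/2$ the vertex $[1,q-1]$ is inserted after the initial
$p^0$. Its image in the $(U,V)$ plane starts at the origin and stays
on $V=0$ until $p^U$ is reached. By concavity, $U\geq U^*$ on the next
edge and $V\geq V^*$ on the one after it. On the last edge only the
indices $0,1,q,q+1,l$ can be occupied, and $(d-1)p_0\leq(d+1)p_1$.
There we have
\[
V\geq2w_1\sqrt{p_0p_1}\geq2(d-1)p_0\geq d\,p_0=U .
\]

If the image passes through $(U^*,V^*)$, (iii) holds. Otherwise we
follow its polar angle about this point. The angle starts in
$(-\pi,-\pi/2)$, and on the four parts just described it stays in
$(-\pi,0)$, $[-\pi/2,\pi/2]$, $[0,\pi]$ and $(-\pi/2,3\pi/2)$,
respectively. It thus increases by $2\pi$. Since the polygon can be
contracted within $\{p:Z(p)=z\}$, some distribution in this set is
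mapped to $(U^*,V^*)$. This completes the proof.\cite{note2}

We now turn to NdMnO$_3$, measuring moments in $\mu_{\rm B}$ and
energies in K. The Nd site has a mirror plane normal to $c$. The ionic
moment $\mu_c^0$ is therefore a principal value, and
$(\mu_\perp^0)^2=(\mu_a^0)^2+(\mu_b^0)^2$ is the sum of the squares
of the other two, $\mu_1\geq\mu_2$. Put $\rho=g_Jd-\mu_c^0$.
Equations~(\ref{pair}) and (\ref{trace}) give $\rho\geq g_J/2$,
$\mu_1\leq\rho$ and $\mu_1+\mu_2\leq\rho+g_J/2$. Under these
conditions $\mu_1^2+\mu_2^2$ is largest at $(\rho,g_J/2)$, so that
\begin{equation}
(\mu_\perp^0)^2\leq(g_Jd-\mu_c^0)^2+g_J^2/4 .
\label{bound}
\end{equation}
This holds for any orientation of the local axes in the $a,b$ plane.
For Nd$^{3+}$, with $g_J=8/11$ and $d=5$, it is nearly exact in the
range of interest.\cite{note3}

For $\mu_c^0=1.9$, Eq.~(\ref{bound}) allows $\mu_\perp^0\leq1.78$,
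whereas Eq.~(\ref{data}) gives 2.16. The conflict persists when all
three moments are lowered by their errors (1.87 against 2.02). Hence
{\em no doublet of $^4I_{9/2}$ has the fitted moments.} The mean
value bound (\ref{trace}) alone would not establish this, since it
admits $\mu_\perp^0$ up to 2.2 for the lowered set.

A natural source of the excess is the Mn canting. Its response to the
$R$ ions is familiar from the orthoferrites\cite{yam73,zve85} and was
applied to NdMnO$_3$ at $T=0$ in Ref.~\onlinecite{ber07}. For the AFM
vector along $b$ and $\bf H$ in the $a,c$ plane, we use the potential
\begin{gather}
\Phi=\frac{({\bf m}-m_0\hat{\bf c})^2}{2\chi}-{\bf m}\cdot{\bf H}
-T\ln\Big(2\cosh\frac{|{\bf e}|}{T}\Big),\label{Phi}\\
e_a=\mu_a^0(H_a+nm_a),\nonumber\\
e_c=\mu_c^0(H_c+nm_c)+\Delta_A/2 .\nonumber
\end{gather}
Here $\bf m$ is the FM moment of Mn, $m_0$ its Dzyaloshinsky-Moriya
part, $\chi$ the perpendicular Mn susceptibility, and $n$ the
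isotropic Nd-Mn exchange constant. Isotropic exchange with the AFM
component cancels, because the mirror plane interchanges the two
adjacent Mn layers. Thus $\Delta_A$ is due to anisotropic exchange,
including the dipolar field. Direct Nd-Nd coupling, excited doublets
and the temperature dependence of the AFM order below 20~K are
neglected.

We introduce the Nd polarization
$\bm\sigma=({\bf e}/|{\bf e}|)\tanh(|{\bf e}|/T)$. Minimizing $\Phi$
gives $m_c=m_0+\chi(H_c+n\mu_c^0\sigma_c)$, and the same without
$m_0$ along $a$. The part of the total magnetization that follows the
doublet is then $\mu_\alpha\sigma_\alpha$, with
$\mu_\alpha=\kappa\mu_\alpha^0$ and $\kappa=1+n\chi$. We identify
these $\mu_\alpha$ with the fitted moments. The fields become
\begin{align}
e_a&=\mu_aH_a+\lambda(\mu_a/\mu_c)^2\sigma_a,\nonumber\\
e_c&=h+\mu_cH_c+\lambda\sigma_c,\label{fields}
\end{align}
where
\begin{equation}
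\delta=\mu_c-\mu_c^0,\quad\lambda=\frac{\delta^2}{\chi},\quad
h=\frac{\Delta_A}{2}+\frac{m_0\delta}{\chi}.
\label{def}
\end{equation}
Each polarized Nd ion induces a Mn moment $\delta$, which acts back
on the doublet through $\lambda$. The formulas of
Ref.~\onlinecite{hem04} omit $\lambda$. Reference~\onlinecite{ber07}
corresponds to $\Delta_A=0$ and $\lambda\approx9$~K. From these works
we take $|m_0|\leq0.1$ and
$\chi=2.4\times10^{-6}\,\mu_{\rm B}/{\rm Oe}
=0.036\,\mu_{\rm B}^2/{\rm K}$.

Along $b$ the enhancement is absent below the spin-flop transition.
To be safe we allow it to be as large as $\kappa$. For $\kappa>0$,
Eq.~(\ref{bound}) then requires
\begin{equation}
\mu_a^2+\mu_b^2\leq(\kappa g_Jd-\mu_c)^2+\kappa^2g_J^2/4 ,
\label{kappa}
\end{equation}
with $\kappa g_Jd>\mu_c$. For the moments (\ref{data}) this means
$\kappa>1.10$ and $\delta\geq0.18$. A negative $\kappa$ would imply
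$\delta>\mu_c$ and is excluded below. Table~\ref{tab} also lists the
results for the two other determinations of $\mu_c$. They point the
same way, but there the excess is only comparable to the errors.

An independent upper limit on $\delta$ follows from the specific heat.
At $H=0$ write $\sigma_c=\tanh x$, so that $Tx=h+\lambda\tanh x$. The
entropy per ion is $\ln(2\cosh x)-x\tanh x$, and differentiation
gives
\begin{equation}
C=\frac{x^2}{D\cosh^2x},\qquad D=1-\frac{\lambda}{T\cosh^2x}.
\label{C}
\end{equation}
Let $\Delta_0=2(h+\lambda)$ be the splitting at $T=0$, and put
$x_0=\Delta_0/2T$. Then $0\leq x\leq x_0$ and
\begin{equation}
\lambda=\frac{T(x_0-x)}{1-\tanh x},\quad
D=1-(x_0-x)(1+\tanh x).
\label{lam}
\end{equation}

We use the Schottky fit $\Delta=21.6\pm1$~K through two conditions.
First, $\Delta_0\leq22.6$~K. Second, $C(20~{\rm K})\geq0.2056$, which
is the Schottky value for $\Delta=20.6$~K. At $T=20$~K the first
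condition reads $x_0\leq0.565$. At fixed $x$, both $C$ and $\lambda$
increase with $x_0$, while $h=Tx_0-\lambda$ decreases. It is
therefore sufficient to consider $x_0=0.565$.

From $\tanh x\leq x$ we have $D\geq(1-x_0)(1+x)$ and
$\partial D/\partial x\leq1+x$. Consequently
\[
\frac{\partial\ln C}{\partial x}\geq
\frac{2}{x_0}-2x_0-\frac{1}{1-x_0}>0.1 ,
\]
whereas $\partial\lambda/\partial x=-TD/(1-\tanh x)<0$. At $x=0.465$,
Eq.~(\ref{C}) gives $C<0.205$, so the second condition requires
$x>0.465$. It follows that $\lambda<3.54$~K and $h>7.76$~K. With
Eq.~(\ref{def}) we arrive at
\begin{equation}
\Delta_A>13.5~{\rm K},\qquad|\delta|<0.36\,\mu_{\rm B}.
\label{result}
\end{equation}
The anisotropic coupling thus supplies about 60\% of the splitting or
more. The FM moment of Mn stays below $0.46\,\mu_{\rm B}$, in contrast
to the $0.65\,\mu_{\rm B}$ of Ref.~\onlinecite{ber07}. If $\chi$ were
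twice as large, the bound on $\Delta_A$ would still hold and that on
$|\delta|$ would become $0.51\,\mu_{\rm B}$.

\begin{table}[b]
\caption{Limits on the Nd and Mn moments (in $\mu_{\rm B}$) from
Eqs.~(\ref{bound}), (\ref{kappa}) and (\ref{result}). The columns use
the central values of $\mu_c$ from the magnetization,\cite{hem04} the
thermal expansion ($d\Delta/dH=0.225$~K/kOe),\cite{ber07} and the
specific heat.\cite{hem04} The fitted in-plane moment is
$\mu_\perp=2.16\pm0.10$.\label{tab}}
\begin{tabular}{l|ccc}
\hline\hline
 & ~~~$M$~~~ & ~~~$\alpha_b$~~~ & ~~~$C_p$~~~\\ \hline
$\mu_c$ & 1.9 & 1.675 & 1.6\\
largest $\mu_\perp$ for a bare ion & 1.77 & 1.99 & 2.07\\
smallest induced Mn moment $\delta$ & 0.18 & 0.07 & 0.04\\
largest induced Mn moment $\delta$ & 0.36 & 0.36 & 0.36\\
smallest Nd moment $\mu_c^0$ & 1.54 & 1.32 & 1.24\\
largest Nd moment $\mu_c^0$ & 1.72 & 1.60 & 1.56\\
\hline\hline
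\end{tabular}
\end{table}

The case $\Delta_A=0$ fails by a wide margin. There
$h\leq|m_0|(\lambda/\chi)^{1/2}<1.78$~K, and at 20~K
\[
x\leq\frac{h}{T-\lambda}\leq\frac{h}{8.7~{\rm K}+h}<0.17 .
\]
Equation~(\ref{C}) then gives $C<0.053$, against 0.22 for the Schottky
fit. The reason is that a splitting sustained by the induced canting
collapses together with the Nd polarization. At 20~K it would have
dropped below 7~K, while our bounds require more than 18~K. Optical
spectroscopy can test this directly.

The magnetization along $a$ provides a consistency check. For
$\mu_a=\mu_c=\mu$ the $\lambda$ terms in Eq.~(\ref{fields}) are
parallel to $\bm\sigma$ and do not affect its direction. At $T=0$ the
doublet then contributes $\mu^2H_a/(h^2+\mu^2H_a^2)^{1/2}$, which is
the two-level expression with the splitting $2h$. As the fitted
$\mu_a$ and $\mu_c$ nearly coincide, the value $20.2\pm1$~K is an
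estimate of $2h$. This agrees with $2h>15.5$~K and suggests that
$\Delta_A$ lies well above its lower limit.

The equivalence of (i)--(iii) is exact, but the numbers for NdMnO$_3$
depend on further assumptions. The lower limit on $\delta$ presumes,
as does Ref.~\onlinecite{hem04}, that the doublet lies within the
ground multiplet. An admixture of $^4I_{11/2}$ could absorb part of
the excess moment. Equation~(\ref{result}) is independent of this, but
rests on the molecular field potential (\ref{Phi}) and on the two
conditions taken from the fit. The Nd moment of about
$1.2\,\mu_{\rm B}$ from powder neutron diffraction\cite{mun00} lies
just below the lowest entry of Table~\ref{tab} and favors the smaller
values of $\mu_c$.

In conclusion, we have determined the complete set of $g$ tensors of
Kramers doublets in multiplets with $J\geq9/2$. It provides a test of
fitted moments that needs no CF parameters. The moments obtained from
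the magnetization of NdMnO$_3$ fail this test, and they can be
understood as those of a Nd ion together with an induced Mn canting of
$0.18$ to $0.36\,\mu_{\rm B}$. This canting is too small to produce
the ground state splitting, the larger part of which is due to
anisotropic coupling to the AFM order of the Mn spins.

\begin{thebibliography}{99}
\bibitem{note1} Statement (i) refers to all Kramers pairs of the
multiplet. The inequalities therefore hold for every CF, but we do not
claim that each admissible $\bm\gamma$ occurs for the ground state of
a CF of rank at most six.
\bibitem{note3} Take axis 2 along $c$. For $p_0=1$,
Eq.~(\ref{bound}) is an equality with $\mu_c^0=20/11$. For
$p_1=1-p_0=0.0008$, Eq.~(\ref{par}) gives $\mu_c^0=1.716$ and
$\mu_\perp^0=1.951$, compared with the limit 1.955.
\end{thebibliography}

\end{document}
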